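\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\em Proof.} }

\begin{document}
\title{Varieties convex away from a small set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{Introduction}

Throughout, $X$ denotes a nonsingular projective variety of dimension $n$. The ground field is $\mathbb{C}$, except in Theorem 4 and Lemma 3. A rational curve in $X$ with normalization
$$\mu:\PP^1\to X$$
is {\em free} if $\mu^*T_X$ is globally generated or, equivalently, if
$$H^1(\PP^1,\mu^*T_X(-1))=0.$$
Convexity of $X$ asks for $H^1(\PP^1,\mu^*T_X)$ to vanish for every morphism $\mu$. Since double covers are allowed, $X$ is convex exactly when all its rational curves are free.

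To measure the failure of convexity, let
$$\nu(X)$$
be the largest dimension of a locally closed subvariety contained in the union of the non-free rational curves. We set $\nu(X)=-\infty$ if $X$ is convex.

By a {\em homogeneous space} we mean a projective variety $\mathbf{G}/\mathbf{P}$ with $\mathbf{G}$ connected and linear. Pandharipande \cite{P} speculated that these are the only convex rationally connected varieties, and proved it for complete intersections. Furukawa \cite{Fu} extended that theorem to separably rationally connected complete intersections in all characteristics. Over $\mathbb{C}$, the speculation, and with it the conjecture of Campana and Peternell \cite{CP}, is proven in a recent preprint of Jiang and Li.

\head{Theorem} (\cite[Theorems 37.1 and 35.2]{JL}).
{\em
\begin{enumerate}
\item[(A)] A convex rationally connected $X$ is a homogeneous space.
\item[(B)] So is an $X$ of Picard number $1$ whose normalized space of rational curves has a proper covering component with only free members.
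\end{enumerate}}

In (A), every rational curve must be tested. We study how many may be ignored.

\head{Question.} How small can $\nu(X)$ be when $X$ is not homogeneous?

\medskip
We give three answers.
\begin{enumerate}
\item[(i)] A Fano variety with $\nu(X)<n/2$ is homogeneous. The bound is optimal for every $n\geq 2$, and is optimal among varieties of Picard number 1 for $n=5,9,13,\ldots$.
\item[(ii)] Any $X$ with $\nu(X)<n/2$ is a tower of flag bundles over a variety with nef canonical class.
\item[(iii)] In any characteristic, a Fano complete intersection with no divisor covered by non-free lines is a linear space or a quadric.
\end{enumerate}
The main new step is Lemma 1, which does not depend on \cite{JL}. Theorems 1--3 use (A) to pass from convex to homogeneous. Theorem 4 is independent of \cite{JL}.

Lemma 1 is modelled on the inequality of Ionescu and Wi\'sniewski \cite[IV.2.6]{K}, to which it reduces for curves of anticanonical degree at most 1. In higher degree, a non-free curve may deform to free curves, and these may break. We therefore work with the non-free members of a family alone. Non-free curves of least degree were used by Watanabe \cite{W} to study Fano varieties on which that degree is large. Our count of $n-2$ parameters extends the classical count of lines of the second type on a cubic \cite{CG}. For {\em general} hypersurfaces of degree $3\leq d\leq n$, the divisor in (iii) was found by Beheshti and Kumar \cite[Proposition 6.3]{BK}.

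\section{Fano varieties}

\noindent{\bf Theorem 1.} {\em Let $X$ be rationally connected and not homogeneous. Let $C$ be a non-free rational curve of least degree with respect to some ample divisor. Then
$$2\nu(X)\geq n-1+\min(-K_X\cdot C,\,1).$$
In particular,
\begin{enumerate}
\item[(i)] $\nu(X)\geq n/2$ if $X$ is Fano,
\item[(ii)] $\nu(X)\geq (n-1)/2$ if $-K_X$ is nef.
\end{enumerate}}

\pf The curve $C$ exists by (A). Apply Lemma 1 below to the map from $X$ to a point, and use
$$\nu(X)\geq \dim Z\geq \dim Z_x. \eqno\qed$$

Fano varieties are rationally connected. Hence, a Fano variety is homogeneous as soon as $T_X$ is nef on every curve not contained in some fixed closed set of dimension less than $n/2$.

Statement (B) can be strengthened in the same way. Let $X\subset \PP^N$ be a non-homogeneous Fano variety of Picard number 1 containing a line. By (B), some line is not free, and we may take it for $C$. Lemma 1 then shows that the non-free lines alone sweep out a set of dimension at least $n/2$.

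\head{Lemma 1.} {\em Let $\varphi:X\to Y$ be a morphism to a projective variety, and let $H$ be an ample divisor on $X$. Suppose $\varphi$ contracts a non-free rational curve. Let $C$ be such a curve of least $H$-degree, and let $a=-K_X\cdot C$.

Then there is an irreducible closed set $Z\subset X$ with the following property. For every $x\in Z$, the non-free rational curves of class $[C]$ through $x$ cover an irreducible closed set
$$Z_x\subset Z\cap\varphi^{-1}(\varphi(x))$$
containing $x$ and satisfying}
$$\dim Z+\dim Z_x\geq n-1+\min(a,1).$$

\pf We construct a complete family of non-free curves, bound its dimension, and apply bend and break.

\medskip\noindent{\em Step 1.}
Let $\beta=[C]$. The space $\overline{M}_{0,0}(X,\beta)$ of stable maps is projective \cite{FP}. The pull-back of an ample divisor on $Y$ is nef and vanishes on $\beta$, so all these stable maps are contracted by $\varphi$. Let
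$$V\subset \overline{M}_{0,0}(X,\beta)$$
be the locus of maps $\mu:D\to X$ for which $\mu^*T_X$ is not globally generated. A globally generated bundle on a nodal curve of genus 0 has no $H^1$, so its sections extend to nearby curves in any family. Hence, $V$ is closed.

Let $[\mu]\in V$. If $\mu^*T_X$ were globally generated on each component of the tree $D$, we could extend sections across the nodes one at a time, and $\mu^*T_X$ would be globally generated. So some component of $D$ maps onto a non-free curve. By the choice of $C$, that curve has degree at least $H\cdot\beta$. The component therefore maps birationally, and every other component is mapped to a point. A tree with more than one vertex has two leaves, so stability excludes other components.

We conclude that $V$ is projective and parameterizes only birational maps from $\PP^1$ onto non-free curves. These maps have no automorphisms, so $V$ carries a universal $\PP^1$-fibration.

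\medskip\noindent{\em Step 2.}
We claim
\begin{equation}\label{dimV}
\dim V\geq n-3+\min(a,1).
\end{equation}
Let $\mu_0$ be the normalization of $C$. By \cite[II.1.2]{K}, there is an irreducible affine locally closed subvariety
$$S\subset\Hom(\PP^1,X),\qquad \mu_0\in S,\qquad \dim S\geq n+a.$$
After shrinking $S$ around $\mu_0$, we can find a map of vector bundles
$$E^0\to E^1$$
on $S$ which computes, compatibly with base change, the cohomology of the bundles $\mu^*T_X(-1)$. By Riemann--Roch,
$$\operatorname{rk}E^0-\operatorname{rk}E^1=a.$$
For every $\mu\in S$, the differential of $\mu$ gives an injection
$$H^0(\PP^1,T_{\PP^1}(-1))\hookrightarrow H^0(\PP^1,\mu^*T_X(-1)).$$
We obtain a subbundle $\OO_S^{\oplus2}\subset E^0$ which maps to zero in $E^1$. The induced map
$$\psi:E^0/\OO_S^{\oplus 2}\to E^1$$
still has cokernel $H^1(\PP^1,\mu^*T_X(-1))$ at $\mu$, and the ranks now differ by $a-2$.

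Let $S'\subset S$ be the locus where $\psi$ is not surjective. It contains $\mu_0$, so is non-empty. If $a\leq 1$, then $S'=S$. If $a\geq 2$, then $S'$ has codimension at most $a-1$ by the standard bound for determinantal loci. In both cases,
$$\dim S'\geq n+\min(a,1).$$
The fibers of $S'\to V$ lie in orbits of $\mathbf{PGL}_2$, and \eqref{dimV} follows.

\medskip\noindent{\em Step 3.}
Replace $V$ by a component of largest dimension. Let $U\to V$ be the universal family, and let $Z$ be the image of the evaluation
$$e:U\to X.$$
For $x\in Z$, let $B$ be a component of $e^{-1}(x)$. Then
$$\dim B\geq \dim V+1-\dim Z,$$
and $B\to V$ is finite. Let $Z_x$ be the image in $X$ of $U_B=U\times_VB$. The $\PP^1$-fibration $U_B\to B$ has a tautological section, which is mapped to $x$.

Suppose a curve in $U_B$ is mapped to a point $y\neq x$. That curve is not a fiber of $U_B\to B$. Base change to the normalization of a complete such curve yields a ruled surface with two disjoint sections, mapped to $x$ and to $y$. Distinct points of $V$ have distinct image curves, so the ruled surface is generically finite over its image in $X$. Both sections then have negative self-intersection. But the self-intersections of two disjoint sections sum to zero, a contradiction.

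Hence, $\dim Z_x=\dim B+1$, and
$$\dim Z+\dim Z_x\geq\dim V+2.$$
The Lemma now follows from \eqref{dimV}. \qed

\section{Contractions}

A {\em Mori contraction} is a morphism $\varphi:X\to Y$ to a normal projective variety such that $\varphi_*\OO_X=\OO_Y$ and $-K_X$ is $\varphi$-ample. A {\em flag bundle} is a smooth projective morphism whose fibers are homogeneous spaces. Part (i) of Theorem 1 has a relative form.

\head{Theorem 2.} {\em Let $\varphi:X\to Y$ be a Mori contraction which is not a flag bundle. Then the non-free rational curves contracted by $\varphi$ cover an irreducible closed set $Z$ such that every non-empty fiber of $\varphi|_Z$ has dimension at least $n-\dim Z$. In particular, $\nu(X)\geq n/2$.}

\pf If $\varphi$ contracts a non-free rational curve, apply Lemma 1. Here $a\geq1$, since $-K_X$ is $\varphi$-ample.

Otherwise, by Lemma 2 below, $\varphi$ is smooth with rationally connected fibers. Let $F$ be a fiber, and let $\mu:\PP^1\to F$ be a morphism. The normal bundle of $F$ is trivial, so
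\begin{equation}\label{fiber}
H^1(\PP^1,\mu^*T_F(-1))\cong H^1(\PP^1,\mu^*T_X(-1)).
\end{equation}
Hence, $F$ is convex. By (A), $\varphi$ is a flag bundle, contrary to hypothesis. \qed

\medskip
We can now drop all assumptions on the canonical class.

\head{Theorem 3.} {\em If $\nu(X)<n/2$, there is a sequence of flag bundles
$$X=X_0\to X_1\to\cdots\to X_k$$
of nonsingular projective varieties with $K_{X_k}$ nef. If $X$ is rationally connected, then $X_k$ is a point.}

\pf We use induction on $n$. If $K_X$ is nef, take $k=0$. Otherwise, let $\varphi:X\to X_1$ be the contraction of a $K_X$-negative extremal ray. By Theorem 2, $\varphi$ is a flag bundle. Its relative dimension $q$ is positive, since it contracts a curve.

Let $\mu:\PP^1\to X_1$ be the normalization of a non-free curve, and let $x\in X$ lie over a point of that curve. The pull-back of $\varphi$ by $\mu$ has a section by \cite{GHS}, and hence a section through $x$ by \cite[IV.6.10]{K}. The image of the section in $X$ is not free, because $T_X$ surjects onto $\varphi^*T_{X_1}$. Therefore,
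$$\nu(X_1)\leq\nu(X)-q<\frac{n-q}{2},$$
and the induction applies to $X_1$.

If $X$ is rationally connected, so is $X_k$. Its canonical class can then be nef only if $X_k$ is a point. \qed

\medskip
When $X$ is convex, the proof shows $X_k$ is convex. Free curves have negative canonical degree, so $X_k$ contains no rational curves. The fibers of $X\to X_k$ are rationally connected by \cite{GHS} and convex by \eqref{fiber}, hence homogeneous. The converse also follows from \eqref{fiber}. So the convex varieties are exactly the flag bundles over nonsingular projective varieties without rational curves.

For nef tangent bundles, the next result is due to Demailly, Peternell and Schneider \cite{DPS} and to Sol\'a Conde and Wi\'sniewski \cite{SW}. See \cite[Lemma 36.1]{JL} for convex rationally connected varieties. We give a proof which uses only the contracted curves.

\head{Lemma 2.} {\em Let $\varphi:X\to Y$ be a Mori contraction. If every rational curve contracted by $\varphi$ is free, then $Y$ is nonsingular and $\varphi$ is smooth with rationally connected fibers.}

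\pf Every fiber of a Mori contraction is rationally chain connected \cite{HM}. Let $q=n-\dim Y$, and let $Y^0\subset Y$ be a dense nonsingular open set over which $\varphi$ is smooth. Let
$$R\subset\Hom(\PP^1,X)$$
be the open and closed subscheme of non-constant maps contracted by $\varphi$. By freeness, the evaluation $\ev_0:R\to X$ at $0\in\PP^1$ is smooth. Hence, the maps into $\varphi^{-1}(Y^0)$ are dense in $R$.

For $\mu\in R$, the bundle $\mu^*T_X$ is the sum of a nonzero ample bundle and a trivial bundle of rank
$$t(\mu)=h^0(\PP^1,\mu^*\Omega_X).$$
If $\mu$ maps to the fiber over $y\in Y^0$, then $H^0(\PP^1,\mu^*\Omega_X)$ contains the cotangent space of $Y$ at $y$. By semicontinuity,
\begin{equation}\label{trivial}
t(\mu)\geq n-q\qquad\text{for all }\mu\in R.
\end{equation}
If $q=0$, then $R$ is empty, the fibers are points, and $\varphi$ is an isomorphism. We assume $q>0$.

Fix $x\in X$, and let $F$ be the fiber through $x$. Each point of $F$ is joined to $x$ by a chain of free curves, and such a chain can be smoothed with $x$ held fixed \cite[II.7.6]{K}. So $F$ is covered by the closures of the sets $\ev_\infty(Q)$, where $Q$ runs over the countably many components of $\ev_0^{-1}(x)$. Since $\dim F\geq q$, one of these sets has dimension at least $q$. At a general point $\mu$ of the corresponding $Q$, the differential
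$$H^0(\PP^1,\mu^*T_X\otimes I_0)\to T_{X,\mu(\infty)}$$
has rank at least $q$. That rank is $n-t(\mu)$. By \eqref{trivial}, we have $t(\mu)=n-q$.

By \eqref{trivial} and semicontinuity, $t$ is constant near $\mu$. A section of the dual of a globally generated bundle on $\PP^1$ is zero if it vanishes at one point. So, near $\mu$, the spaces $H^0(\PP^1,\mu^*\Omega_X)$ form a subbundle of $\ev_0^*\Omega_X$ of rank $n-q$. Pulling back by a local analytic section of $\ev_0$, we obtain a subbundle of $\Omega_X$ near $x$ which equals $\varphi^*\Omega_Y$ over $Y^0$. Such an extension is unique, so the local subbundles glue. Their annihilator is a subbundle
$$\mathcal{D}\subset T_X$$
which equals $T_{X/Y}$ over $Y^0$. In particular, $\mathcal{D}$ is integrable.

By continuity, $\varphi$ is constant on the leaves of $\mathcal{D}$, and every map in $R$ is tangent to $\mathcal{D}$. Since the fibers of $\varphi$ are rationally chain connected, they are exactly the leaves. The reduced fibers are therefore nonsingular. Hence, they are rationally connected \cite[IV.3.10]{K}, and so simply connected.

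The leaves thus have trivial holonomy. By Reeb's stability theorem, each leaf has a saturated neighborhood which submerses holomorphically onto a ball of dimension $n-q$, with the leaves as fibers. The induced map from the ball to $Y$ is injective. Since $Y$ is normal of dimension $n-q$, the map is an open embedding. \qed

\section{Complete intersections}

For the varieties considered in \cite{P} and \cite{Fu}, the number $n/2$ can be replaced by $n-1$. We discard linear equations.

\head{Theorem 4.} {\em Let $X\subset\PP^N$ be a nonsingular complete intersection of type $(d_1,\ldots,d_l)$ over an algebraically closed field $k$. Assume
$$d_i\geq2,\qquad 3\leq d=\sum_{i=1}^l d_i\leq N.$$
Then the union of the non-free lines of $X$ is closed and non-empty, and either has pure codimension $1$ or equals $X$. In characteristic $0$, it has pure codimension $1$.}

\pf We first find one non-free line. The hypotheses imply $n\geq2$. If $d=N$, then $X$ contains a line \cite{DM}, and the normal bundle of the line has degree $-1$. If $d<N$ and $k=\mathbb{C}$, a non-free line is produced in the proof of the Theorem of \cite{P}. Nonsingular complete intersections of a given type are parameterized by an irreducible scheme over $\mathbb{Z}$, and those containing a non-free line form a closed subset. So a non-free line exists over every $k$.

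Let $f_1,\ldots,f_l$ be the equations of $X$ in a standard affine chart. For $x\in X$ in the chart, expand
$$f_i(x+tv)=\sum_{j=1}^{d_i}t^jg_{ij}(x;v).$$
Here $g_{ij}$ is a form of degree $j$ in $v$ which depends regularly on $x$. The lines $L\subset X$ through $x$ are the common zeros $[v]\in\PP^{N-1}$ of these $d$ forms. The sequence
$$0\to N_{L/X}\to N_{L/\PP^N}\to\bigoplus_i\OO_L(d_i)\to0$$
identifies $H^1(L,N_{L/X}(-x))$ with the cokernel of
$$k^N/kv\to\bigoplus_iH^0(L,\OO_L(d_i)(-x)),\qquad
w\mapsto\Big(\sum_jt^j\,\partial_wg_{ij}(x;v)\Big)_i.$$
Hence, $L$ is non-free exactly when the differentials of the $g_{ij}$ at $[v]$ are dependent.

By Lemma 3 below, with $W=\PP^{N-1}$, the tuples of forms having such a zero make up a hypersurface. The union of the non-free lines is therefore cut out, in each chart of $X$, by a single equation. In characteristic 0, all lines through a general point are free, so the equation is not identically zero. \qed

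\medskip
The same argument applies in other ambient spaces.

\head{Theorem 5.} {\em Let $Y\subset\PP^N$ be a complex homogeneous space with Picard group generated by $\OO_Y(1)$, and let $-K_Y=\OO_Y(\iota)$. Let $X\subset Y$ be a nonsingular complete intersection of hypersurfaces of degrees $d_1,\ldots,d_l$, not all equal to $1$. Assume $n\geq3$ and $d=\sum d_i\leq\iota-2$. If $X$ is not homogeneous, its non-free lines sweep out a non-empty set of pure codimension $1$.}

\pf Fix $y\in Y$, and let $W\subset\PP^{N-1}$ parameterize the lines of $Y$ through $y$. All lines of $Y$ are free. So $W$ is nonsingular of pure dimension $\iota-2$, with tangent space $H^0(L,N_{L/Y}(-y))$ at $[L]$.

The orbit map $\mathbf{G}\to Y$ has local sections. Locally on $X$, we may therefore move $x$ to $y$ by a group element depending regularly on $x$. As before, the lines of $X$ through $x$ are the common zeros on $W$ of $d$ forms. The non-free lines are the zeros where the differentials along $W$ are dependent. By Lemma 3, applied to each component of $W$, their union is locally cut out by one equation. As before, the equation is not identically zero.

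Since $d\leq\dim W$, the variety $X$ is covered by lines. It has Picard number 1 by Lefschetz. By (B), some line is not free. \qed

\medskip
The following fact about discriminants is classical; see \cite{Be} for projective space in all characteristics.

\head{Lemma 3.} {\em Let $W\subset\PP^{N-1}$ be nonsingular, irreducible and closed, of dimension $w$. Let $A$ be the space of tuples $(g_1,\ldots,g_d)$ of forms of fixed positive degrees $e_1,\ldots,e_d$, where $d\leq w+1$ and $e_d\geq2$. Let $\Delta\subset A$ consist of the tuples having a common zero on $W$ at which the differentials along $W$ are dependent. Then $\Delta$ is an irreducible hypersurface.}

\pf Let $B\to W$ be the bundle of lines in $\bigoplus_i\OO_W(-e_i)$, so $\dim B=w+d-1$. For a point $(v,[\lambda])\in B$, the equations
$$g_1(v)=\cdots=g_d(v)=0,\qquad\sum_i\lambda_i\,dg_i|_{T_vW}=0$$
impose $d+w$ independent linear conditions on $A$. The incidence variety $I\subset A\times B$ is therefore irreducible of dimension $\dim A-1$. It is proper over $A$ with image $\Delta$. It suffices to find an isolated point in one fiber of $I\to A$.

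Choose affine linear functions $u_1,\ldots,u_w$ which are local coordinates on $W$ at a point $v$. Take $g_i=u_i$ for $i<d$, and take
$$g_d=u_du_{d+1}+u_{d+2}u_{d+3}+\cdots.$$
The sum ends with $u_w^2$ if the number of variables $u_d,\ldots,u_w$ is odd, and is zero if $d=w+1$. Homogenize to the required degrees. In every characteristic, $v$ is isolated among the common zeros with dependent differentials, and the relation $\lambda$ at $v$ is unique up to scale. \qed

\section{Extremal varieties}

We finish by checking the bounds against examples. Here $\PP(E)$ denotes the bundle of lines in $E$.

First, let $E$ be a nonzero globally generated bundle on a homogeneous space $Y$. For $b\geq1$, let
$$X=\PP(E\oplus\OO_Y^{\oplus b}),\qquad Z=\PP(E).$$
A rational curve not contained in $Z$ is given by a map $g:\PP^1\to Y$ and a line subbundle
$$L\subset g^*E\oplus\OO^{\oplus b}$$
with nonzero projection to $\OO^{\oplus b}$. Hence, $\deg L\leq0$. Both $g^*T_Y$ and the relative tangent bundle
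$$\big((g^*E\oplus\OO^{\oplus b})/L\big)\otimes L^{-1}$$
are then globally generated, so the curve is free. We find $\nu(X)<n/2$ whenever $b>\dim Z$. Thus, every such $E$ appears in a tower of Theorem 3.

Now take $Y=\PP^m$ and $E=\OO(1)$, so $n=m+b$. The section $Z\cong\PP^m$ has normal bundle $\OO(-1)^{\oplus b}$, and the non-free curves are exactly the rational curves in $Z$. So $\nu(X)=m$. Let $h$ be the hyperplane class of $Y$, and let $\xi$ be the class of $\OO_X(1)$. The nef cone is spanned by $h$ and $\xi+h$, and
$$-K_X=(b+1)(\xi+h)+(m+1-b)h.$$
A line in $Z$ has anticanonical degree $m+1-b$. There are three cases to note.
\begin{enumerate}
\item[(i)] If $b=m$ or $b=m-1\geq1$, then $X$ is Fano and $\nu(X)=\lceil n/2\rceil$. Every $n\geq2$ occurs.
\item[(ii)] If $b=m+1$, then $-K_X$ is nef and $\nu(X)=(n-1)/2$.
\item[(iii)] For all $b\geq m$, the general inequality of Theorem 1 is an equality.
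\end{enumerate}

Next, let $\omega$ be a skew form on $\mathbb{C}^{2r+1}$ with 1-dimensional kernel $K$, where $r\geq2$. The isotropic planes form a nonsingular hyperplane section
$$X\subset\operatorname{Gr}(2,2r+1),$$
the odd symplectic Grassmannian of \cite{M}. It is Fano of Picard number 1 and dimension $n=4r-3$. The planes containing $K$ form a subvariety
$$Z=\PP(\mathbb{C}^{2r+1}/K)\cong\PP^{2r-1}.$$
The stabilizer of $\omega$ is transitive on $X\setminus Z$, so all non-free curves lie in $Z$.

The normal space of $Z$ at a line $L\subset\mathbb{C}^{2r+1}/K$ is $L^\perp/L$. If $\Pi\subset\mathbb{C}^{2r+1}/K$ is an isotropic plane, the normal bundle restricted to $\PP(\Pi)$ has the quotient
$$L^\perp/\Pi^\perp\cong(\Pi/L)^*\cong\OO(-1).$$
So the lines $\PP(\Pi)$ are not free. They cover $Z$ and depend on exactly $n-2$ parameters, as in \eqref{dimV}. Hence,
$$\nu(X)=\frac{n+1}{2}.$$
In these dimensions, Theorem 1 cannot be improved for Picard number 1, and the bound in Theorem 3 is optimal. The example also shows that Theorem 5 fails for linear sections.

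We have not classified the Fano varieties with $\nu(X)=\lceil n/2\rceil$, nor determined exactly which towers satisfy $\nu(X)<n/2$. In positive characteristic, our results are limited to Theorem 4.

\end{document}
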